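\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kph}{\kappa_{\mathrm{ph}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\1}{\mathbf 1}
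\newcommand{\eps}{\varepsilon}

\title{Superpolynomially small singular values of deterministic row submatrices and instability of phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balan and Wang conjectured that real phase retrieval from $2m-1$ measurements in $\R^m$ is exponentially unstable for every frame. This is known for random frames, but the general deterministic bounds are only polynomial. We prove a superpolynomial bound that uses no randomness in the frame.

Fix $\eps\in(0,1)$, and let $A$ be any real matrix with $m$ columns and at most $2m-1+m^{1-\eps}$ rows. Suppose that after the erasure of any $\lceil m^\eps\rceil$ rows its least singular value is still at least $m^{-\beta\eps}\|A\|_{\op}$, where $\beta>0$ is an absolute constant. We show that, for large $m$, the condition number of $x\mapsto|Ax|$ satisfies
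\[
 \kph(A)\ge\exp(c\eps^2\log^2m).
\]
The same bound follows from an equally weak lower restricted isometry condition on the rows. It therefore holds for all equiangular tight frames of this size, for all unit-norm tight frames of polynomially small coherence, and for subgaussian frames after an adversarial perturbation of small constant relative norm. The underlying theorem concerns the least singular values of nearly square row submatrices.

We also prove the full Balan--Wang conjecture, with base $e^{-1/8}$, for every frame whose maximal minors have a common sign. The conjecture for arbitrary frames remains open.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $A\in\R^{N\times m}$ have rows $a_1,\dots,a_N$, and let $A_T$ consist of the rows with indices in $T\subset[N]$. Put $\sigma_m(B):=\inf_{\|x\|=1}\|Bx\|$ for a matrix $B$ with $m$ columns. Following \cite{WHY}, we study
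\begin{equation}\label{eq:def-M}
 M_{m,r}(A):=\min_{\substack{T\subset[N]\\|T|=m+r}}\sigma_m(A_T),
 \qquad 0\le r\le N-m.
\end{equation}
For $N=2m-1$, the number $M_{m,0}(A)$ is the optimal lower Lipschitz constant of real phase retrieval. Balan and Wang \cite{BalanWang} conjectured that there are universal constants $C>0$ and $0<b<1$ such that
\begin{equation}\label{eq:BW}
 M_{m,0}(A)\le Cb^m\max_i\|a_i\|
 \qquad\text{for all }A\in\R^{(2m-1)\times m};
\end{equation}
see also \cite[Conjecture~20]{Randomstrasse}.

The random case is now well understood. Shmalo \cite{Shmalo} proved $M_{m,0}(A)=4^{-m+o(m)}$ for Gaussian entries, and H\"aggblom \cite{Haggblom} refined the scale. Yang, Wen, and Shmalo \cite{YWS} extended the rate to subgaussian entries with a bounded density. Wen, H\"aggblom, and Yang \cite{WHY} treated a surplus of $r=o(m/\log m)$ rows, and showed that the condition number then exceeds every power of $m$.

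These theorems do not say whether a carefully designed frame could do much better. They also do not exclude that a tiny adjustment of a random frame repairs its ill-conditioned submatrices. Apart from special families such as Vandermonde matrices \cite{Beckermann}, the deterministic bounds that we know of in the literature are polynomial in $m$; see \cite{BalanWang,SarvothamBaraniuk}. We show that a weak form of good conditioning under a few erasures already forces superpolynomially bad conditioning near the maximal number of erasures.

\subsection{Main theorems}

A vector is $s$-sparse if it has at most $s$ nonzero coordinates.

\begin{theorem}[Superpolynomial bound]\label{thm:main}
There are absolute constants $\beta,c,C>0$ with the following property. Let $A\in\R^{N\times m}$, and let $s$ be an integer such that
\[
 N\ge C,\qquad (\log N)^C\le s\le N,\qquad
 \min\{m,N-m\}\ge s^{-\beta}N.
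\]
Assume at least one of the following two conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $\sigma_m(A_{E^c})\ge s^{-\beta}\|A\|_{\op}$ for every $E\subset[N]$ with $|E|\le s$.
\item $\|\sum_iz_ia_i\|\ge s^{-\beta}\|A\|_{\op}$ for every $s$-sparse unit vector $z\in\R^N$.
\end{enumerate}
Then, for every integer $0\le r\le N/s$,
\begin{equation}\label{eq:main}
 M_{m,r}(A)\le\exp(-c\log^2s)\,\|A\|_{\op}.
\end{equation}
\end{theorem}

Condition (a) is a weak version of the numerical erasure robustness of Fickus and Mixon \cite{FickusMixon}. Condition (b) is a weak version of the lower half of the restricted isometry property. In both, $s$ may be an arbitrarily small power of $m$, and a polynomial loss is allowed.

Classical interpolation frames need not satisfy either condition. For them a separate, short argument gives the exponential bound.

\begin{theorem}[The conjecture for positive frames]\label{thm:positive}
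Let $m\ge3$, and suppose that all $m\times m$ minors of $A\in\R^{(2m-1)\times m}$, with rows taken in increasing order, are nonzero and have the same sign. Then
\[
 M_{m,0}(A)\le e^{-(m-2)/8}\max_i\|a_i\|.
\]
\end{theorem}

Up to the order and signs of the rows, this covers every frame obtained by sampling a Chebyshev system at distinct real nodes, with arbitrary nonzero row weights and in an arbitrary basis. Real Vandermonde and Cauchy matrices are examples.

\begin{remark}[Scope of the results]\label{rem:scope}
Theorem~\ref{thm:main} falls short of \eqref{eq:BW} in two ways. Its bound is superpolynomial but not exponential, and it needs (a) or (b). A polynomially stable frame with $2m-1$ rows automatically satisfies (a) for $s=m-1$ with \emph{some} fixed exponent. Our proof requires that exponent to be small; we take $\beta=5\cdot10^{-7}$ and do not optimize it. The proof uses only the column space of $A$, so it suffices that (a) or (b) holds for $AG$ with some invertible $G$.
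\end{remark}

\subsection{Application to phase retrieval}

Real phase retrieval asks for $x\in\R^m$, up to sign, given the vector $|Ax|$ of measured magnitudes. Uniqueness requires $N\ge2m-1$ and holds generically from that count on \cite{BCE}. Stability is measured by
\[
 L_A:=\inf_{x\ne\pm y}\frac{\||Ax|-|Ay|\|}{\min\{\|x-y\|,\|x+y\|\}},
 \qquad
 \kph(A):=\frac{\|A\|_{\op}}{L_A},
\]
with $\kph(A)=\infty$ when $L_A=0$. For Gaussian frames with a fixed ratio $N/m>2$, this condition number stays bounded \cite{BCMN}.

If $N=2m-1+r$, then $L_A\le M_{m,r}(A)$. Theorem~\ref{thm:main} thus gives an alternative valid for every frame with $r\le m^{1-\eps}$. Either
\begin{equation}\label{eq:intro-kappa}
 \kph(A)\ge\exp(c\eps^2\log^2m),
\end{equation}
or the frame is already polynomially ill-conditioned after only $\lceil m^\eps\rceil$ erasures and also has an approximate linear dependence among that many rows (Corollary~\ref{cor:dichotomy}).

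The second possibility does not occur for incoherent tight frames, nor anywhere in a ball of constant relative radius around a typical subgaussian frame (Corollary~\ref{cor:examples}). We also obtain a statement with no hypothesis on the frame: at $N=2m-1$, the ratio $M_{m,r}(A)/\|A\|_{\op}$ cannot be bounded below, for all $r$, by a fixed power of $(r+1)/(2m)$ (Corollary~\ref{cor:profile}).

\subsection{Comparison with the random argument}

The proofs in \cite{YWS,WHY} show that an independent random row falls close to one of exponentially many hyperplanes. In a deterministic frame each row might avoid all of these hyperplanes. We instead fix one row and approximate it by the others, working in a dual frame. There are four ingredients.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The hypothesis gives expansions with uniformly small coefficients. These are Kashin representations in the sense of Lyubarskii and Vershynin \cite{LV}.
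\item Repeated sampling of coordinates, in the spirit of the golfing scheme of Gross \cite{Gross}, shortens these expansions. It leads to a subspace in which every vector has polynomially small mass on every small set of coordinates.
\item If such a subspace has dimension $k$ in $\R^{Rk}$, then a Gaussian vector in it is nearly recovered from its coordinates above $c\sqrt{\log R}$ standard deviations. Combined with Maurey's empirical method \cite{Pisier}, this approximates \emph{any} vector to relative accuracy $R^{-c}$ using $k/2$ coordinates. The factor $\sqrt{\log R}$ is familiar from random polytopes \cite{Gluskin}.
\item The property in (ii) passes to all subspaces, so (iii) can be repeated $c\log R$ times. As in the differencing method of Karmarkar and Karp \cite{KK}, logarithmically many halvings with a polynomial gain each give $\exp(-c\log^2R)$.
\end{enumerate}

\section{Preliminaries}

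\subsection{Notation}

Logarithms are natural and $\|\cdot\|$ is the Euclidean norm. A parameter is \emph{large} if it exceeds a suitable absolute constant. The letters $c_1,c_2,\dots$ denote positive absolute constants. Throughout, $\beta:=5\cdot10^{-7}$.

We write $x_E$ for the restriction of $x$ to $E$, and $P_U$ for the orthogonal projection onto a subspace $U\subset\R^n$. For $U\ne\{0\}$ and real $s\ge1$, define
\[
 \delta_s(U):=\min_{\substack{x\in U,\ \|x\|=1\\|E|\le s}}\|x_{E^c}\|,
 \qquad
 \mu_s(U):=\max_{\substack{x\in U,\ \|x\|=1\\|E|\le s}}\|x_E\|^2=1-\delta_s(U)^2.
\]
The first quantity is the spread of \cite{GLR}. The second is nondecreasing in both $s$ and $U$. Exchanging two maxima gives
\begin{equation}\label{eq:duality}
 \mu_s(U)=\max_z\|P_Uz\|^2,\qquad
 \delta_s(U)=\min_z\|P_{U^\perp}z\|,
\end{equation}
where $z$ ranges over the $s$-sparse unit vectors.

For $J\subset[n]$, call $U^J:=\{x\in U:x_J=0\}$ a \emph{coordinate section} of $U$. It is the orthogonal complement in $U$ of the vectors $P_Ue_j$, $j\in J$. Hence
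\begin{equation}\label{eq:section}
 \|P_{U^J}v\|=\dist\bigl(P_Uv,\spn\{P_Ue_j:j\in J\}\bigr),
 \qquad \dim U^J\ge\dim U-|J|.
\end{equation}
One can shrink $J$, without changing $U^J$, until the last inequality is an equality. One can also enlarge $J$ to reach any prescribed smaller dimension. A coordinate section of $U^J$ is a coordinate section of $U$.

\subsection{Flat representations}

\begin{lemma}[Flat representations]\label{lem:flat}
Let $s\ge1$ be an integer and suppose $\delta_s(U)\ge\delta>0$. Every $v\in U$ with $\|v\|\le1$ can be written as $v=P_Uf$, where
\[
 \|f\|\le\delta^{-1},\qquad\|f\|_\infty\le\delta^{-1}s^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $Q=\{f:\|f\|\le1,\ \|f\|_\infty\le s^{-1/2}\}$. Given a unit vector $x\in U$, let $E$ index its $s$ largest coordinates in absolute value. Put $\theta=\min_{j\in E}|x_j|$ and $\rho=\|x_{E^c}\|\ge\delta$. If $\theta\sqrt s\ge\rho$, take $f=s^{-1/2}\sgn(x)\1_E$. Otherwise take $f=x\1_{E^c}/\rho$. In both cases $f\in Q$ and $\langle P_Uf,x\rangle=\langle f,x\rangle\ge\rho$. By separation, the compact convex set $P_UQ$ contains the ball of radius $\delta$ in $U$.
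\end{proof}

\subsection{Probabilistic tools}

Let $\xi=(\xi_1,\dots,\xi_n)$ have independent Bernoulli coordinates with means $p_j$.

\begin{theorem}[Talagrand {\cite[Section~4.1]{Talagrand}}]\label{thm:Talagrand}
For every nonempty closed convex set $\cC\subset\R^n$ and every $u\ge0$,
\[
 \Pp\{\xi\in\cC\}\,\Pp\{\dist(\xi,\cC)\ge u\}\le e^{-u^2/4}.
\]
\end{theorem}

\begin{theorem}[Matrix Chernoff bound {\cite[Theorem~5.1.1]{Tropp}}]\label{thm:Chernoff}
For vectors $u_j\in\R^N$ with $\|u_j\|\le1$,
\[
 \Ee\Bigl\|\sum_j\xi_ju_ju_j^T\Bigr\|_{\op}
 \le(e-1)\Bigl\|\sum_jp_ju_ju_j^T\Bigr\|_{\op}+\log N.
\]
\end{theorem}

We use two further standard facts. Let $g_j$ be independent standard Gaussians, independent of $\xi$. Symmetrization and the comparison of Rademacher with Gaussian averages \cite[Chapters~4 and~6]{LT} give, for any norm $\|\cdot\|_*$ and any vectors $u_j$,
\begin{equation}\label{eq:symmetrization}
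 \Ee\Bigl\|\sum_j(\xi_j-p_j)u_j\Bigr\|_*
 \le\sqrt{2\pi}\,\Ee\Bigl\|\sum_jg_j\xi_ju_j\Bigr\|_*.
\end{equation}
Next, let $Z,Z'$ be jointly Gaussian standard variables with correlation $\rho$. If $\phi$ is odd and square integrable, and $\Ee Z\phi(Z)=0$, then its Hermite expansion starts in degree three. Consequently
\begin{equation}\label{eq:Hermite}
 |\Ee\phi(Z)\phi(Z')|\le|\rho|^3\,\Ee\phi(Z)^2.
\end{equation}

\section{The delocalization estimate}

\subsection{Proof map}

The assumption $\delta_s(U)\ge s^{-2\beta}$ allows a vector of $U$ to have almost all of its mass on one coordinate. We find a coordinate section $W$ on which $\mu_q(W)$ is polynomially small, where $q$ is a smaller power of $s$.

By \eqref{eq:duality}, we must make $\|P_Wz\|$ small for all $q$-sparse $z$. We replace $z$ by a flat vector $f$ with the same projection. Setting a random set of coordinates to zero then allows us to shorten $f$ by a fixed factor, at the cost of a fixed factor in flatness. Flatness provides enough concentration to do this for a whole net of sparse vectors at once.

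\subsection{One sampling stage}

For positive weights $w=(w_j)$, put
\[
 \Lambda_w(f):=\sum_j\frac{f_j^4}{w_j},\qquad w_{\min}:=\min_jw_j.
\]

\begin{lemma}[One sampling stage]\label{lem:stage}
Let $U\subset\R^n$ have dimension $k$, and write $P=P_U$. Let $w$ be positive weights with $P_{jj}\le w_j\le2$ and $\sum_jw_j\le1.2k$. Let $\cF\subset\R^n$ be finite and nonempty, and let $u\ge2\sqrt{\log(10^4|\cF|)}$. There is a set $J$ with $|J|\le k/8$ such that every $f\in\cF$ has a companion $f'\in\R^n$ satisfying
\begin{equation}\label{eq:stage}
 \|f'\|^2\le0.92\|f\|^2,\qquad
 \Lambda_w(f')\le10^5\Lambda_w(f),
\end{equation}
and
\begin{equation}\label{eq:stage-error}
 \|P_{U^J}(f-f')\|\le u\,\Lambda_w(f)^{1/4}w_{\min}^{-3/4}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi_j$ be independent Bernoulli variables with means $p_j=w_j/10$, and put $J=\{j:\xi_j=1\}$. Fix $f\in\cF$, which we may assume nonzero. Define
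\[
 \eta_j:=\Bigl(\frac{\xi_j}{p_j}-1\Bigr)f_j,
 \qquad
 F(\xi):=\frac{10}{11}f-\frac1{11}P\eta.
\]
The vector $f+\eta$ is supported on $J$, so $P_{U^J}\eta=-P_{U^J}f$. Therefore
\begin{equation}\label{eq:same-projection}
 P_{U^J}F(\xi)=P_{U^J}f.
\end{equation}

The variables $\eta_j$ are independent and centered, with $\Ee\eta_j^2\le f_j^2/p_j$ and $\Ee\eta_j^4\le f_j^4/p_j^3$. Thus $\Ee\|P\eta\|^2\le\sum_jP_{jj}f_j^2/p_j\le10\|f\|^2$, and
\begin{equation}\label{eq:second}
 \Ee\|F(\xi)\|^2\le\frac{100+10}{121}\|f\|^2=\frac{10}{11}\|f\|^2.
\end{equation}
For the fourth moments, use $\sum_jP_{ij}^2=P_{ii}\le w_i$, Cauchy--Schwarz, and $P_{ij}^2\le w_iw_j$:
\begin{align*}
 \Ee(P\eta)_i^4
 &\le3\Bigl(\sum_jP_{ij}^2\frac{f_j^2}{p_j}\Bigr)^2+\sum_jP_{ij}^4\frac{f_j^4}{p_j^3}\\
 &\le w_i\sum_jP_{ij}^2f_j^4\Bigl(\frac3{p_j^2}+\frac{w_j}{p_j^3}\Bigr)
 =1300\,w_i\sum_jP_{ij}^2\frac{f_j^4}{w_j^2}.
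\end{align*}
Dividing by $w_i$ and summing over $i$ gives $\Ee\Lambda_w(P\eta)\le1300\Lambda_w(f)$. Since $\Lambda_w$ is even and convex,
\begin{equation}\label{eq:fourth}
 \Ee\Lambda_w(F(\xi))\le120\Lambda_w(f).
\end{equation}

Regard $F$ as an affine map on $\R^n$, and let $\cC$ be the set of $\zeta\in\R^n$ for which $f'=F(\zeta)$ satisfies \eqref{eq:stage}. This set is closed and convex. By \eqref{eq:second}, \eqref{eq:fourth}, and Markov's inequality,
\[
 \Pp\{\xi\in\cC\}\ge1-\frac{10}{11\cdot0.92}-\frac{120}{10^5}>\frac1{100}.
\]
By Theorem~\ref{thm:Talagrand}, outside an event of probability at most $1/(100|\cF|)$ there is $\zeta\in\cC$ with $\|\xi-\zeta\|\le u$. The Lipschitz constant of $F$ is at most
\[
 \max_j\frac{|f_j|}{w_j}\le\Lambda_w(f)^{1/4}w_{\min}^{-3/4}.
\]
Together with \eqref{eq:same-projection}, this proves \eqref{eq:stage-error} for $f'=F(\zeta)$.

Finally, $\Ee|J|\le0.12k$, so $\Pp\{|J|>k/8\}\le0.96$. After a union bound over $\cF$, the total failure probability is at most $0.97$.
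\end{proof}

\subsection{Iteration estimates}

\begin{proposition}[A delocalized coordinate section]\label{prop:delocalize}
Let $s\ge\log^{12}n$ be a large integer. Suppose that $U\subset\R^n$ satisfies
\begin{equation}\label{eq:spread-hyp}
 \dim U\ge s^{-2\beta}n,\qquad\delta_s(U)\ge s^{-2\beta}.
\end{equation}
Then $U$ has a coordinate section $W$ such that, with $R:=n/\dim W$,
\begin{equation}\label{eq:delocalized}
 s^{0.001}\le R\le s^{0.002},\qquad\mu_{R^{10}}(W)\le R^{-0.6}.
\end{equation}
\end{proposition}
\begin{proof}
Write $k=\dim U$ and $\delta=s^{-2\beta}$. Note that $n>s$, because $\delta_s(U)>0$. Set
\[
 q=\lfloor s^{0.1}\rfloor,\qquad T=\Bigl\lfloor\frac{\log s}{100}\Bigr\rfloor,\qquad u=s^{0.1}.
\]
For each $E\subset[n]$ of size $q$, choose a $1/2$-net of the unit sphere of $\R^E$ with at most $5^q$ points. Let $\mathcal N$ be the union of these nets. Then $|\mathcal N|\le(5n)^q$. Since $\log n\le s^{1/12}$, we have $u\ge2\sqrt{\log(10^4|\mathcal N|)}$.

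Start with $U_0=U$ and $w_j^{(0)}=(P_U)_{jj}+k/(10n)$. For $z\in\mathcal N$, Lemma~\ref{lem:flat} provides $f_0^z$ with
\[
 P_Uf_0^z=P_Uz,\qquad\|f_0^z\|\le\delta^{-1},\qquad
 \Lambda_{w^{(0)}}(f_0^z)\le\frac{10n}{k\delta^4s}.
\]
Given $U_t$ of dimension $k_t$, apply Lemma~\ref{lem:stage} with the weights $w^{(t)}$ to the family $\{f_t^z:z\in\mathcal N\}$. Call the companions $f_{t+1}^z$. Enlarge $J$, which preserves \eqref{eq:stage-error}, so that $U_{t+1}:=U_t^J$ has dimension $k_{t+1}=\lceil7k_t/8\rceil$. Put
\[
 w_j^{(t+1)}:=(P_{U_{t+1}})_{jj}+\tfrac1{10}w_j^{(t)}.
\]
These weights are at most $2$, and their sum is at most $k_{t+1}+0.12k_t\le1.2k_{t+1}$. The construction can therefore continue.

By induction,
\[
 w^{(t)}_{\min}\ge10^{-t-1}\frac kn,\qquad
 \|f_t^z\|\le\frac{0.92^{t/2}}{\delta},\qquad
 \Lambda_{w^{(t)}}(f_t^z)\le10^{6t+1}\frac{n}{k\delta^4s}.
\]
The errors \eqref{eq:stage-error} in the first $T$ stages add up to at most
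\[
 \frac{un}{k\delta s^{1/4}}\sum_{t<T}10^{1+9t/4}
 \le s^{0.1+4\beta-0.25}\,10^{9T/4}\le s^{-0.08}.
\]
Let $W=U_T$. The subspaces decrease, so $\|P_Wz\|\le\|f_T^z\|+s^{-0.08}$ for all $z\in\mathcal N$. Passing from the nets to the spheres and using \eqref{eq:duality}, we obtain
\[
 \mu_q(W)^{1/2}\le2\bigl(\delta^{-1}0.92^{T/2}+s^{-0.08}\bigr).
\]

It remains to compare the parameters. Put $\lambda=(8/7)^T$. For large $s$,
\[
 s^{0.0013}\le\lambda\le s^{0.0014},\qquad
 s^{2\beta}\le\lambda^{0.001},\qquad
 0.92^{T/2}\le\lambda^{-0.312}.
\]
Hence $\mu_q(W)\le16\lambda^{-0.622}$. Also $k/\lambda\le k_T\le k/\lambda+8$, which gives $\lambda/2\le R\le\lambda^{1.001}$. In particular $R^{10}\le q$, and \eqref{eq:delocalized} follows.
\end{proof}

\section{Sparse approximation in delocalized subspaces}

Up to and including Proposition~\ref{prop:halving}, we fix a subspace $U\subset\R^n$ of dimension $k$ such that
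\begin{equation}\label{eq:standing}
 R:=n/k\ \text{ is large},\qquad\mu_{R^5}(U)\le R^{-0.55}.
\end{equation}
Write $P=P_U$, and set
\[
 w_j:=P_{jj}+\frac1R,\qquad u_j:=\frac{Pe_j}{\sqrt{w_j}},\qquad
 \tau:=\sqrt{\frac{\log R}{50}}.
\]
Then $\sum_jw_j=2k$, $\|u_j\|\le1$, and $\|\sum_ju_ju_j^T\|_{\op}\le R$. Define two norms on $U$ by
\begin{align*}
 \|y\|_{\cK}&:=\min\Bigl\{\sum_j|\alpha_j|:y=\sum_j\alpha_ju_j\Bigr\},\\
 \|v\|_*&:=\min_{y\in U}\bigl\{\|y\|_{\cK}+R^{0.01}\sqrt k\,\|v-y\|\bigr\}.
\end{align*}
For every $z\in\R^n$,
\begin{equation}\label{eq:K-bound}
 \|Pz\|_{\cK}\le\sum_j|z_j|\sqrt{w_j}\le\sqrt{2k}\,\|z\|.
\end{equation}

\subsection{Proof map}

Maurey's method approximates a vector of unit $\cK$-norm by $b$ of the vectors $u_j$, with Euclidean error $b^{-1/2}$. By \eqref{eq:K-bound}, the error has $\cK$-norm $O(\sqrt{k/b})$. This is not a contraction when $b<k$.

However, the error is a random vector, and we show that it is smaller by a further factor $\tau$, up to a negligible Euclidean remainder. The norm $\|\cdot\|_*$ accounts for that remainder. We can then halve the $\cK$-norm with $O(k/\log R)$ vectors, and $k/2$ vectors pay for $c\log R$ halvings.

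\subsection{Gaussian vectors have short expansions}

\begin{lemma}[Gaussian estimate]\label{lem:Gaussian}
Let $g$ be a centered Gaussian vector with values in $U$ and covariance matrix $\Gamma\in\R^{n\times n}$. Suppose $\|\Gamma\|_{\op}\le R$ and $\tr\Gamma\le b$, where $b\ge k/\log R$. Then
\[
 \Ee\|g\|_*\le\frac{3\sqrt{kb}}{\tau}.
\]
\end{lemma}
\begin{proof}
Let $Z$ be a standard Gaussian variable with density $\varphi$, and define
\[
 \psi(t):=\frac{\sgn(t)\1_{\{|t|>\tau\}}}{2\varphi(\tau)},
 \qquad\phi(t):=\psi(t)-t.
\]
Direct integration and the bound $\Pp\{Z>\tau\}\le\varphi(\tau)/\tau$ give
\begin{equation}\label{eq:psi}
 \Ee Z\phi(Z)=0,\qquad\Ee|\psi(Z)|\le\frac1\tau,\qquad
 \Ee\phi(Z)^2\le\Ee\psi(Z)^2\le2e^{\tau^2/2}=2R^{0.01}.
\end{equation}

Let $g'$ be an independent standard Gaussian vector in $\R^n$. Put $\sigma^2=b/n$ and $G=g+\sigma g'$. Let $\sigma_j^2=\Gamma_{jj}+\sigma^2$ be the variance of $G_j$, and let $\rho_{ij}$ be the correlation of $G_i$ and $G_j$. Define
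\[
 z_j:=\sigma_j\psi(G_j/\sigma_j).
\]
Since $\sum_j\sigma_j^2\le2b$, \eqref{eq:K-bound} and \eqref{eq:psi} yield
\begin{equation}\label{eq:K-part}
 \Ee\|Pz\|_{\cK}\le\frac1\tau\sum_j\sigma_j\sqrt{w_j}\le\frac{2\sqrt{kb}}\tau.
\end{equation}

We now show that $Pz$ is close to $g$. We have $z_j-G_j=\sigma_j\phi(G_j/\sigma_j)$, and $\sigma_i\sigma_j\rho_{ij}=\Gamma_{ij}+\sigma^2\1_{\{i=j\}}$. By \eqref{eq:Hermite} and \eqref{eq:psi},
\begin{equation}\label{eq:Hermite-sum}
 \Ee\|P(z-G)\|^2
 \le2R^{0.01}\sum_{i,j}|P_{ij}|\sigma_i\sigma_j|\rho_{ij}|^3
 =2R^{0.01}\Bigl(\frac bR+\sum_{i,j}|P_{ij}||\Gamma_{ij}|\rho_{ij}^2\Bigr).
\end{equation}
Fix $i$ and let $E_i=\{j:\rho_{ij}^2>1/R\}$. Since $(\Gamma^2)_{ii}\le R\Gamma_{ii}$,
\[
 \sum_{j\ne i}\rho_{ij}^2\le\frac{(\Gamma^2)_{ii}}{\sigma_i^2\sigma^2}\le\frac{Rn}b\le R^3.
\]
Hence $|E_i|\le R^4+1\le R^5$. Both $Pe_i$ and $\Gamma e_i$ lie in $U$, so \eqref{eq:standing} controls their restrictions to $E_i$. Applying Cauchy--Schwarz on $E_i$ and on its complement gives
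\[
 \sum_j|P_{ij}||\Gamma_{ij}|\rho_{ij}^2\le(R^{-0.55}+R^{-1})\|Pe_i\|\|\Gamma e_i\|.
\]
Moreover,
\[
 \sum_i\|Pe_i\|\|\Gamma e_i\|\le\sqrt{k\tr(\Gamma^2)}\le\sqrt{kRb}\le b\sqrt{R\log R}.
\]
The right side of \eqref{eq:Hermite-sum} is therefore at most $bR^{-0.03}$ for large $R$.

Finally, $g-Pz=P(G-z)-\sigma Pg'$ and $\Ee\|\sigma Pg'\|^2=b/R$. Thus
\[
 R^{0.01}\sqrt k\,\Ee\|g-Pz\|\le\sqrt{kb}\,(R^{-0.005}+R^{-0.49})\le\frac{\sqrt{kb}}\tau.
\]
Adding \eqref{eq:K-part} proves the lemma.
\end{proof}

\subsection{Approximation of an arbitrary vector}

\begin{lemma}[One rounding stage]\label{lem:rounding}
Put $b=10^4k/\tau^2$. For every $y\in U$ there is a linear combination $y'$ of at most $4b$ of the vectors $u_j$ such that
\[
 \|y-y'\|_*\le\tfrac12\|y\|_{\cK},\qquad
 \|y-y'\|\le\frac{\tau}{\sqrt k}\|y\|_{\cK}.
\]
\end{lemma}
\begin{proof}
By homogeneity, assume $y=\sum_j\alpha_ju_j$ with $\sum_j|\alpha_j|=\|y\|_{\cK}=1$. Write $b|\alpha_j|=n_j+p_j$, where $n_j$ is an integer and $0\le p_j<1$. For independent Bernoulli variables $\xi_j$ with means $p_j$, set
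\[
 y':=\frac1b\sum_j\sgn(\alpha_j)(n_j+\xi_j)u_j.
\]
The expected number of nonzero terms is at most $b$, and $\Ee\|y-y'\|^2\le1/b$.

Given $\xi$, the vector $\sum_jg_j\xi_ju_j$ is Gaussian. Its covariance has norm at most $R$ and trace at most $\sum_j\xi_j$. Apply Lemma~\ref{lem:Gaussian} with $b+\sum_j\xi_j$ in place of $b$. This quantity has mean at most $2b$, so \eqref{eq:symmetrization} and Jensen's inequality give
\[
 \Ee\|y-y'\|_*\le\frac{\sqrt{2\pi}}b\cdot\frac{3\sqrt{2kb}}\tau\le0.11.
\]
By Markov's inequality, with positive probability none of the three quantities exceeds four times the stated bound on its mean. Such an outcome has the required properties.
\end{proof}

\begin{proposition}[Polynomial gain from halving the dimension]\label{prop:halving}
Under \eqref{eq:standing}, for every $v\in\R^n$ there is a coordinate section $U'$ of $U$ with
\[
 \dim U'=\lceil k/2\rceil,\qquad\|P_{U'}v\|\le R^{-c_1}\|P_Uv\|.
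\]
\end{proposition}
\begin{proof}
We may assume that $v\in U$ and $\|v\|=1$. Put $y_0=v$, so that $\|y_0\|_{\cK}\le\sqrt{2k}$. Given $y_i$, take $y_i'$ from Lemma~\ref{lem:rounding}. By the definition of $\|\cdot\|_*$, we can write
\[
 y_i-y_i'=y_{i+1}+h_{i+1},\qquad
 \|y_{i+1}\|_{\cK}+R^{0.01}\sqrt k\,\|h_{i+1}\|\le\tfrac12\|y_i\|_{\cK}.
\]
Thus $\|y_i\|_{\cK}\le2^{-i}\sqrt{2k}$ and $\|h_i\|\le2^{-i}\sqrt2\,R^{-0.01}$.

Let $t=\lfloor k/(8b)\rfloor-1$. Since $k/(8b)$ is a fixed multiple of $\log R$, the Euclidean bound in Lemma~\ref{lem:rounding} gives
\[
 \Bigl\|v-\sum_{i=0}^ty_i'\Bigr\|
 \le\|y_t-y_t'\|+\sum_{i=1}^t\|h_i\|
 \le\sqrt2\,(\tau2^{-t}+R^{-0.01})\le R^{-c_1}.
\]
The sum on the left involves at most $4b(t+1)\le k/2$ of the vectors $u_j$. Let $J$ be the set of their indices, enlarge it until $\dim U^J=\lceil k/2\rceil$, and apply \eqref{eq:section}.
\end{proof}

\begin{theorem}[Sparse approximation]\label{thm:approx}
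Let $U$ and $s$ be as in Proposition~\ref{prop:delocalize}. For every $v\in\R^n$ there is a coordinate section $U'$ of $U$ with
\[
 \dim U'\ge ns^{-0.003},\qquad
 \|P_{U'}v\|\le\exp(-c_2\log^2s)\|v\|.
\]
\end{theorem}
\begin{proof}
Take $W$ and $R$ from Proposition~\ref{prop:delocalize}. Suppose that $W'\subset W$ is a subspace with $R':=n/\dim W'\le R^{1.05}$. Then
\[
 \mu_{(R')^5}(W')\le\mu_{R^{10}}(W)\le R^{-0.6}\le(R')^{-0.55},
\]
so $W'$ satisfies \eqref{eq:standing}. Starting from $W$, we may therefore apply Proposition~\ref{prop:halving} a total of $\lfloor0.05\log_2R\rfloor$ times. Each application multiplies the norm of the projection of $v$ by at most $R^{-c_1}$, and the final dimension is at least $nR^{-1.05}$. The claim follows from $s^{0.001}\le R\le s^{0.002}$.
\end{proof}

\section{Completion of the superpolynomial bound}

\subsection{Approximating one coordinate by the others}

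\begin{proposition}[The orthogonal complement of a spread subspace]\label{prop:complement}
Let $s\ge\log^{13}n$ be a large integer. Suppose that $U\subset\R^n$ has dimension $k\ge s^{-\beta}n$ and that $\delta_s(U)\ge s^{-\beta}$. Then, for every integer $0\le r\le ns^{-0.01}$,
\[
 \delta_{k-r}(U^\perp)\le\exp(-c_3\log^2s).
\]
\end{proposition}
\begin{proof}
Write $\bar x=x_{[n-1]}$ and $\bar U=\{\bar x:x\in U\}$. The hypothesis gives $\|x\|\le s^\beta\|\bar x\|$ on $U$. Hence $\dim\bar U=k$, and there is $v\in\bar U$ with
\[
 \|v\|\le s^\beta,\qquad x_n=\langle\bar x,v\rangle\quad\text{for all }x\in U.
\]
Also $\delta_{s-1}(\bar U)\ge s^{-\beta}$. Theorem~\ref{thm:approx} therefore applies to $\bar U$ with $s-1$ in place of $s$.

The resulting section has dimension at least $(n-1)s^{-0.003}\ge r+1$. It can thus be defined by a set $J\subset[n-1]$ with $|J|\le k-r-1$. By \eqref{eq:section}, some $z$ supported on $J$ satisfies
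\[
 \|v-P_{\bar U}z\|\le s^\beta\exp(-c_2\log^2(s-1))\le\exp(-c_3\log^2s)=:\eta.
\]
For $x\in U$ we have
\[
 |\langle x,e_n-z\rangle|=|\langle\bar x,v-P_{\bar U}z\rangle|\le\eta\|x\|.
\]
So $\|P_U(e_n-z)\|\le\eta$. The vector $e_n-z$ is $(k-r)$-sparse and has norm at least one. The conclusion follows from \eqref{eq:duality}.
\end{proof}

This settles case (b). For case (a), the hypothesis and the conclusion concern the same subspace, and we need to pass to a dual one.

\subsection{An incoherent subfamily}

\begin{lemma}[Incoherent selection]\label{lem:selection}
Let $W\subset\R^N$ have dimension $d$, and write $P=P_W$. Suppose that $d$ and $R=N/d$ are large and that $\mu_{R^{10}}(W)\le R^{-0.6}$. There is $T\subset[N]$ with $|T|\ge2d$ such that $P_{jj}\ge1/(2R)$ for $j\in T$, and the unit vectors $u_j=Pe_j/\sqrt{P_{jj}}$ satisfy
\[
 |\langle u_i,u_j\rangle|\le R^{-0.1}\quad(i,j\in T,\ i\ne j),
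 \qquad
 \Bigl\|\sum_{j\in T}u_ju_j^T\Bigr\|_{\op}\le10\log N.
\]
\end{lemma}
\begin{proof}
Let $I=\{j:P_{jj}\ge1/(2R)\}$. Then $d/2\le\sum_{j\in I}P_{jj}\le d$. Select each $j\in I$ independently with probability $8P_{jj}\le8R^{-0.6}\le1$. By Chebyshev's inequality, at least $3d$ indices are selected with probability at least $3/4$. The mean of the selected sum of the matrices $u_ju_j^T$ has norm at most $8$. By Theorem~\ref{thm:Chernoff} and Markov's inequality, the required operator-norm bound also holds with probability at least $3/4$.

For $i\in I$, let
\[
 E_i:=\{j\in I:P_{ij}^2>R^{-0.2}P_{ii}P_{jj}\}.
\]
These are the indices with $|\langle u_i,u_j\rangle|>R^{-0.1}$. Since $\sum_jP_{ij}^2=P_{ii}$, we have $|E_i|\le2R^{1.2}\le R^{10}$. The expected number of selected ordered pairs $i\ne j$ with $j\in E_i$ is at most
\[
 64\sum_{i\in I}\sum_{j\in E_i}P_{ii}P_{jj}
 \le64R^{0.2}\sum_{i\in I}\|(Pe_i)_{E_i}\|^2\le64R^{-0.4}d.
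\]
With probability at least $3/4$ there are at most $d$ such pairs. Fix an outcome with all three properties, and remove one index from each of these pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant $C$ is chosen large, so $s$ is large. There is nothing to prove if $\rank A<m$. Otherwise let $V\subset\R^N$ be the column space of $A$. If $x=Ay$ is a unit vector, then $\|y\|\ge1/\|A\|_{\op}$. Hence
\[
 M_{m,r}(A)\le\delta_{N-m-r}(V)\|A\|_{\op},
\]
and it suffices to prove
\begin{equation}\label{eq:goal}
 \delta_{N-m-r}(V)\le\exp(-c\log^2s).
\end{equation}

\emph{Case (b).} We have $\|A^Tz\|\le\|A\|_{\op}\|P_Vz\|$ for every $z$. By \eqref{eq:duality}, condition (b) gives $\delta_s(V^\perp)\ge s^{-\beta}$. Proposition~\ref{prop:complement} with $U=V^\perp$ yields \eqref{eq:goal}.

\emph{Case (a).} Condition (a) gives $\delta_s(V)\ge s^{-\beta}$. By Proposition~\ref{prop:delocalize}, there is a section $W=V^J$ of dimension $d=N/R$ satisfying \eqref{eq:delocalized}. Note that $|J|\ge m-d$, that $d\ge r$, and that $d$ is large. Take $T$ and the vectors $u_j$ from Lemma~\ref{lem:selection}. The diagonal of $P_W$ vanishes on $J$, so $T\cap J=\varnothing$.

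Define $H:W\to\R^T$ by
\[
 (Hx)_j:=\langle u_j,x\rangle=\frac{x_j}{\sqrt{(P_W)_{jj}}},
\]
and let $Y$ be its range. If $H$ is not injective, some nonzero vector of $V$ vanishes on $J\cup T$. This set has at least $m+d\ge m+r$ elements, so \eqref{eq:goal} holds. We may thus assume $\dim Y=d$. Then $\dim Y^\perp=|T|-d\ge|T|/2$.

Put $s'=\lfloor R^{0.1}/2\rfloor\ge s^{1/20000}$. Gershgorin's theorem gives $\|\sum_jz_ju_j\|^2\ge1/2$ for every $s'$-sparse unit vector $z\in\R^T$. Since $\|H\|_{\op}^2\le10\log N$, the argument of case (b) gives
\[
 \delta_{s'}(Y^\perp)\ge(20\log N)^{-1/2}.
\]
If $C$ is large enough, the right side is at least $(s')^{-\beta}$, and $s'\ge\log^{13}N$. Also $|T|(s')^{-0.01}\ge N/R^2\ge r$. We can therefore apply Proposition~\ref{prop:complement} to $Y^\perp$. It provides $x\in W$ and $T'\subset T$ with
\[
 \|Hx\|=1,\qquad|T'|\ge d+r,\qquad\|(Hx)_{T'}\|\le\exp(-c_3\log^2s').
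\]
On $T$, the diagonal entries of $P_W$ lie between $1/(2R)$ and $1$. As $x_J=0$, it follows that
\[
 \|x_{J\cup T'}\|\le\sqrt{2R}\,\exp(-c_3\log^2s')\|x\|\le\exp(-c\log^2s)\|x\|.
\]
Since $|J\cup T'|\ge m+r$, this proves \eqref{eq:goal}.
\end{proof}

\section{Positive frames}

The proof rests on one Pl\"ucker relation. Positivity makes certain logarithmic cross-ratios nonnegative. They telescope, so on average they are small, and a product of many of them bounds a ratio of minors.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Changing the sign of a column if necessary, assume $\Delta(S):=\det A_S>0$ for every $m$-set $S$. Put
\[
 K:=\log\frac{\max_i\|a_i\|}{M_{m,0}(A)}.
\]
Call two $m$-sets adjacent if they differ by the exchange of one element. By Cramer's rule, $\Delta(S')/\Delta(S)$ is then, up to sign, a coefficient in the expansion of a row of $A$ in the rows of $A_S$. Hence
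\begin{equation}\label{eq:adjacent}
 |\log\Delta(S')-\log\Delta(S)|\le K\qquad\text{for adjacent }S,S'.
\end{equation}

For integers $a,b,j\ge0$ with $a+j\le m$ and $b+j\le m-1$, set
\[
 D_j(a,b):=\Delta\Bigl(\bigl([m]\setminus(m-a-j,\,m-a]\bigr)\cup(m+b,\,m+b+j]\Bigr),
\]
where the intervals consist of integers. For $j\ge1$, the three-term Pl\"ucker relation in the four indices
\[
 m-j<m<m+b+1<m+b+j+1
\]
reads
\begin{equation}\label{eq:Plucker}
 D_j(0,b)D_j(1,b+1)=D_{j+1}(0,b)D_{j-1}(1,b+1)+D_j(0,b+1)D_j(1,b).
\end{equation}

Let $q=\lfloor(m-1)/2\rfloor$. All terms of \eqref{eq:Plucker} are defined for $1\le j\le q$ and $0\le b<q$. Put
\[
 y_j(b):=\log\frac{D_j(0,b)D_j(1,b+1)}{D_j(0,b+1)D_j(1,b)},
 \qquad
 \pi_j(b):=\frac{D_{j+1}(0,b)}{D_j(1,b+1)},
\]
where $\pi_j(b)$ is also defined for $j=0$. By \eqref{eq:Plucker},
\begin{equation}\label{eq:pivot}
 y_j(b)>0,\qquad\frac{\pi_j(b)}{\pi_{j-1}(b)}=1-e^{-y_j(b)}\le y_j(b).
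\end{equation}
The sets defining $D_j(0,b)$ and $D_j(1,b)$ are adjacent. Therefore
\[
 \sum_{b=0}^{q-1}y_j(b)=\log\frac{D_j(0,0)}{D_j(1,0)}-\log\frac{D_j(0,q)}{D_j(1,q)}\le2K.
\]
Summing over $j$ and averaging over $b$, we find $b$ with $\sum_{j=1}^qy_j(b)\le2K$.

Each $\pi_j(b)$ is also a ratio of minors on adjacent sets. By \eqref{eq:adjacent}, \eqref{eq:pivot}, and the arithmetic--geometric mean inequality,
\[
 e^{-2K}\le\frac{\pi_q(b)}{\pi_0(b)}\le\prod_{j=1}^qy_j(b)\le\Bigl(\frac{2K}q\Bigr)^q.
\]
Thus $x=2K/q$ satisfies $e^{-x}\le x$, which forces $x>1/2$. We conclude that $K>q/4\ge(m-2)/8$.
\end{proof}

\section{Phase retrieval}

Balan and Wang \cite[Theorem~4.3]{BalanWang} proved that
\[
 L_A=\min_{J\subset[N]}\bigl(\sigma_m(A_J)^2+\sigma_m(A_{J^c})^2\bigr)^{1/2}.
\]
If $N=2m-1+r$, the sets $J$ of size $m-1$ give
\begin{equation}\label{eq:L-M}
 L_A\le M_{m,r}(A).
\end{equation}
In particular, the frames of Theorem~\ref{thm:positive} satisfy $\kph(A)\ge e^{(m-2)/8}$. In the following corollaries, $\beta$ and $c$ are the constants of Theorem~\ref{thm:main}.

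\begin{corollary}[An alternative for every frame]\label{cor:dichotomy}
Fix $\eps\in(0,1)$. Let $m\ge m_0(\eps)$, $0\le r\le m^{1-\eps}$, and $s=\lceil m^\eps\rceil$. For every $A\in\R^{(2m-1+r)\times m}$, either
\[
 \kph(A)\ge\exp(c\eps^2\log^2m),
\]
or there are both a set $E$ of at most $s$ rows and an $s$-sparse unit vector $z$ such that
\[
 \sigma_m(A_{E^c})<m^{-\beta\eps}\|A\|_{\op},\qquad
 \|A^Tz\|<m^{-\beta\eps}\|A\|_{\op}.
\]
\end{corollary}
\begin{proof}
For large $m$, the numerical conditions of Theorem~\ref{thm:main} hold and $r\le N/s$. If no such $E$ exists, then (a) holds. If no such $z$ exists, then (b) holds. In either case, combine \eqref{eq:main} with \eqref{eq:L-M}.
\end{proof}

\begin{corollary}[Incoherent frames and perturbed random frames]\label{cor:examples}
Fix $\eps\in(0,1)$, and let $A\in\R^{(2m-1+r)\times m}$ with $0\le r\le m^{1-\eps}$. For all sufficiently large $m$, the bound
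\[
 \inf_{\|B\|_{\op}\le1/2}\kph(A+B)\ge\exp\bigl(\tfrac12c\eps^2\log^2m\bigr)
\]
holds in each of the following situations.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item The rows of $A$ are unit vectors, $|\langle a_i,a_j\rangle|\le m^{-\eps}$ for $i\ne j$, and $\|A\|_{\op}\le m^{\beta\eps/2}$. For $\eps\le1/2$, this includes every equiangular tight frame of this size.
\item The entries of $\sqrt m\,A$ are independent copies of a fixed centered subgaussian variable of variance one. Here the bound holds with probability at least $1-e^{-c'm}$, where $c'>0$ depends only on the entry law. No density is required.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $s=\lfloor m^\eps/2\rfloor$. In (i), Gershgorin's theorem gives $\|A^Tz\|\ge0.7$ for every $s$-sparse unit vector $z$. An equiangular tight frame has $\|A\|_{\op}^2=N/m$ and coherence at most $m^{-1/2}$, so it satisfies the assumptions. In (ii), the same lower bound and the estimate $\|A\|_{\op}=O(1)$ hold with the stated probability, by \cite[Theorems~10.5.11 and~4.4.5]{Vershynin}.

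In both cases, every admissible $B$ satisfies
\[
 \|(A+B)^Tz\|\ge0.2\ge s^{-\beta}\|A+B\|_{\op}
\]
for all such $z$, once $m$ is large. Apply case (b) of Theorem~\ref{thm:main} to $A+B$, and then \eqref{eq:L-M}.
\end{proof}

In (ii), the perturbation may depend on $A$. The superpolynomial instability found in \cite{WHY} therefore cannot be removed by optimizing a random frame within this neighborhood, as long as the surplus is at most $m^{1-\eps}$.

\begin{corollary}[No frame has a polynomial erasure profile]\label{cor:profile}
Fix $p>0$ and let $m\ge m_0(p)$. For every nonzero $A\in\R^{(2m-1)\times m}$ there is an integer $0\le r\le m-1$ with
\[
 M_{m,r}(A)<\Bigl(\frac{r+1}{2m}\Bigr)^p\|A\|_{\op}.
\]
\end{corollary}
\begin{proof}
Let $s=\lfloor m/2\rfloor$. If the inequality fails for $r=m-1-s$, then $\sigma_m(A_{E^c})\ge4^{-p}\|A\|_{\op}$ whenever $|E|\le s$. For large $m$, this implies condition (a). Theorem~\ref{thm:main} then gives
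\[
 M_{m,0}(A)\le\exp(-c\log^2s)\|A\|_{\op}<(2m)^{-p}\|A\|_{\op},
\]
so the inequality holds for $r=0$.
\end{proof}

\end{document}
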